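\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\la{\langle}
\def\ra{\rangle}
\def\ii{{\bf i}}
\def\pv{\partial_x V}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Trace formula for crossed fields]
{An elementary proof of the trace formula for operators with crossed magnetic and electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the Dimassi--Petkov formula
$\tr(f(H)-f(H_0))=-\epsilon^{-1}\tr((\pv)f(H))$, where $H_0=(D_x-By)^2+D_y^2+\epsilon x$ and $H=H_0+V$, under their assumptions on $V$. All the trace class properties come from one explicit kernel, a truncated logarithm. The formula then follows from the cyclicity of the trace, applied only to bounded operators.
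\end{abstract}

\maketitle

\section{Introduction}

A charged particle in the plane, subject to a constant magnetic field $B\in\R$ and a constant electric field $\epsilon\neq0$, is described by the operators
$$H_0=(D_x-By)^2+D_y^2+\epsilon x,\qquad H=H_0+V(x,y)$$
in $L^2(\R^2)$, where $D_x=-\ii\partial_x$ and $D_y=-\ii\partial_y$. The potential $V$ is real and measurable, and for some $\delta>0$
\begin{equation}\label{eq:1.1}
|V(x,y)|\le C(1+|x|)^{-2-\delta}(1+|y|)^{-1-\delta}.
\end{equation}
As usual, $H_0$ and $H$ denote the closures from $C_0^\infty(\R^2)$. They are self-adjoint on a common domain $\mathcal D$. Indeed, $V$ is bounded, and a magnetic Schr\"odinger operator with smooth real potentials is essentially self-adjoint on $C_0^\infty$ when its scalar potential grows at most linearly \cite{IK}.

The derivative of the spectral shift function $\xi$ of this pair is the distribution $f\mapsto\tr(f(H)-f(H_0))$ (see \cite{K}, \cite{Ya}). Its relation to resonances in strong magnetic fields was studied in \cite{DP1}. For more recent work on the eigenvalues and resonances of $H$, see \cite{DKP}, \cite{KY}. This note gives a simpler proof of the following result of Dimassi and Petkov \cite[Theorem 1]{DP3}, on which their semiclassical asymptotics of $\xi$ rests.

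\begin{thm}
Suppose that $V$ and its distributional derivative $\pv$ belong to $L^\infty(\R^2;\R)$ and that both satisfy \eqref{eq:1.1}. Let $\epsilon\ne0$ and $f\in C_0^\infty(\R)$. Then $f(H)-f(H_0)$ and $(\pv)f(H)$ are trace class, and
\begin{equation}\label{eq:1.2}
\tr\Bigl(f(H)-f(H_0)\Bigr)=-\frac1\epsilon\tr\Bigl((\pv)f(H)\Bigr).
\end{equation}
\end{thm}

For $B=0$ the formula goes back to Robert and Wang \cite{RW}, in their study of the time delay. For $B\neq0$ we know of two proofs. The first one \cite{DP2} commutes $H$ with a truncation of $\partial_x$. It uses the Weyl calculus, the Helffer--Sj\"ostrand formula and an approximation of $V$ by compactly supported potentials. The second and shorter one \cite{DP3} replaces $\partial_x$ by the shift in $x$. It imports from \cite{DP2} weighted estimates for $(H_0+\ii)^{-1}$ and $(H_0+\ii)^{-2}$, together with their transfer to $H$ by iterated resolvent identities. To move the unbounded operator $H$ around the trace, it then shows that $f(H)-f(H_0)$ stays trace class after multiplication by $H$ on the left, on the right, and on both sides. Two remaining terms are cancelled by introducing a spatial cut-off and removing it in a limit.

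We keep from \cite{DP3} the use of the shift and the final passage to the limit in the shift parameter. The two parts which contain the work are replaced as follows.

First, we write the value $u(p)$ in terms of $u$ and $Hu$ on a disc centered at $p$, whose radius is the local wavelength in the potential $\epsilon x$. The formula applies directly to $H$. Used once it gives a Hilbert--Schmidt estimate, and used twice it gives a trace class estimate, with exactly the weight in \eqref{eq:1.1}. One only has to check that an explicit kernel is square integrable. No result of \cite{DP1}, \cite{DP2}, \cite{DP3} and no pseudodifferential calculus is needed.

Second, we localize the commutator in energy on \emph{both} sides. For bounded $X$, the trace of $\varphi(H)X\psi(H)-\varphi(H_0)X\psi(H_0)$ depends on $\varphi,\psi\in C_0^\infty(\R)$ only through their product. Moving $H$ around the trace thus amounts to moving the factor $\lambda$ from $\psi(\lambda)$ to $\varphi(\lambda)$. The estimates with unbounded factors, the remaining terms and the spatial cut-off all disappear.

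The tools themselves are classical. Truncated fundamental solutions are a standard source of local bounds for Schr\"odinger operators (see \cite{St}, \cite{IK}). So is, for trace norms, the factorization into two weighted Hilbert--Schmidt operators (see \cite[Section B.9]{Si}). The Fourier series argument in Lemma 1 (iii) is Krein's \cite{K}. The identity \eqref{eq:3.2} is a case of the fact, familiar in index theory (see \cite{Co}), that $(A,A_0)\mapsto\tr(A-A_0)$ is a trace on the algebra of pairs of bounded operators with trace class difference.

Section 2 contains the trace class estimates, and Theorem 1 is proved in Section 3.

\section{Trace class estimates}

Put $\la x\ra=(1+x^2)^{1/2}$ and
$$w(x,y)=\la x\ra^{-1-\delta/2}\la y\ra^{-1/2-\delta/2},$$
so that \eqref{eq:1.1} reads $|V|\le Cw^2$. The weight $w$ is bounded and satisfies
\begin{equation}\label{eq:2.1}
\int_{\R^2}\la x\ra\, w^2\,dxdy<\infty,\qquad w(p)\le Cw(z)\quad\text{for }|p-z|\le1.
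\end{equation}

\begin{lem}
Let $V$ satisfy \eqref{eq:1.1} and let $f\in C_0^\infty(\R)$. Then

{\rm (i)} $w(H\pm\ii)^{-1}$ is Hilbert--Schmidt,

{\rm (ii)} $w^2f(H)$ is trace class,

{\rm (iii)} $f(H)-f(H_0)$ is trace class.
\end{lem}

\begin{proof}
Let $E(\zeta)=-\frac1{2\pi}\theta(\zeta)\log|\zeta|$, $\zeta\in\R^2$, where $\theta\in C_0^\infty(\{|\zeta|<1\})$ equals $1$ near $0$. Then $-\Delta E=\boldsymbol\delta_0-\sigma$, where $\boldsymbol\delta_0$ is the Dirac mass and $\sigma$ is smooth. Since $\nabla E={\mathcal O}(|\zeta|^{-1})$, the function
$$\Phi=|E|+|\sigma|+|\zeta_2\,\partial_1E|$$
belongs to $L^2(\R^2)$. It is supported in the unit disc.

Given $p=(a,b)\in\R^2$, define a function of $z=(x,y)$ by
$$g_p(z)=e^{\ii Bb(x-a)}E(\zeta),\qquad \zeta=\frac{z-p}{r},\qquad r=\la a\ra^{-1/2}\le 1.$$
We have
$$e^{-\ii Bb(x-a)}He^{\ii Bb(x-a)}=-\Delta+2\ii B(y-b)\partial_x+q,\qquad q=B^2(y-b)^2+\epsilon x+V.$$
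Hence $\boldsymbol\delta_p=Hg_p+s_p$ in the sense of distributions, where
$$s_p(z)=e^{\ii Bb(x-a)}\Bigl(r^{-2}\sigma(\zeta)-2\ii B\zeta_2(\partial_1E)(\zeta)-q(z)E(\zeta)\Bigr).$$
On the disc $|z-p|\le r$ we have $|q|\le C\la a\ra=Cr^{-2}$. Therefore $|g_p|+|s_p|\le Cr^{-2}\Phi(\zeta)$, and
\begin{equation}\label{eq:2.2}
\|g_p\|_{L^2}^2+\|s_p\|_{L^2}^2\le Cr^{-4}r^2=C\la a\ra
\end{equation}
with $C$ independent of $p$.

Let $Gv(p)=\int\overline{g_p(z)}\,v(z)\,dz$ and $Sv(p)=\int\overline{s_p(z)}\,v(z)\,dz$. Testing $\boldsymbol\delta_p=Hg_p+s_p$ against $\bar u$, we obtain
\begin{equation}\label{eq:2.3}
u=GHu+Su
\end{equation}
for $u\in C_0^\infty(\R^2)$. At each point $p$ the right hand side is continuous in the graph norm of $H$, so \eqref{eq:2.3} holds almost everywhere for every $u\in\mathcal D$.

By \eqref{eq:2.2} and the first property in \eqref{eq:2.1}, the kernels of $wG$ and $wS$ belong to $L^2(\R^4)$. They vanish for $|p-z|>1$, so by the second property in \eqref{eq:2.1} the kernels of $w^2Gw^{-1}$ and $w^2Sw^{-1}$ belong to $L^2(\R^4)$ as well. Thus these four operators are Hilbert--Schmidt. Now \eqref{eq:2.3} gives
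$$w(H\pm\ii)^{-1}=(wG)\,H(H\pm\ii)^{-1}+(wS)\,(H\pm\ii)^{-1},$$
which proves (i). In particular, $wf(H)$ and $wHf(H)$ are Hilbert--Schmidt. Using \eqref{eq:2.3} again, we get
$$w^2f(H)=(w^2Gw^{-1})\bigl(wHf(H)\bigr)+(w^2Sw^{-1})\bigl(wf(H)\bigr).$$
Each term is a product of two Hilbert--Schmidt operators, and (ii) follows.

For (iii), let $K=(H-\ii)(H+\ii)^{-1}$ and $K_0=(H_0-\ii)(H_0+\ii)^{-1}$. By (i), which includes the case $V=0$, the difference
$$K-K_0=2\ii\,\bigl(w(H-\ii)^{-1}\bigr)^*\,(w^{-2}V)\,\bigl(w(H_0+\ii)^{-1}\bigr)$$
is trace class. Since $K$ and $K_0$ are unitary, telescoping gives $\|K^n-K_0^n\|_{\tr}\le|n|\,\|K-K_0\|_{\tr}$ for $n\in\Z$. In the variable $k=(\lambda-\ii)/(\lambda+\ii)$, the function $f(\lambda)$ is smooth on the unit circle, so $f(\lambda)=\sum c_nk^n$ with $\sum|nc_n|<\infty$. Hence $f(H)-f(H_0)=\sum c_n(K^n-K_0^n)$ converges in trace norm.
\end{proof}

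\section{The derivative of the spectral shift function}

Fix $f\in C_0^\infty(\R)$ and a real function $\chi\in C_0^\infty(\R)$ with $\chi f=f$. Formally, Theorem 1 is the case $X=\partial_x$ of the following identity.

\begin{prop}
Let $X$ be a bounded operator such that $X\mathcal D\subset\mathcal D$ and $[X,H_0]$ is bounded. Then
\begin{equation}\label{eq:3.1}
\tr\Bigl([X,H_0]\bigl(f(H)-f(H_0)\bigr)\Bigr)=-\tr\Bigl(\chi(H)[X,V]f(H)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
For $\varphi\in C_0^\infty(\R)$ write $A_\varphi=\varphi(H)-\varphi(H_0)$, a trace class operator by Lemma 1. If $Y$ is bounded and $\varphi,\psi\in C_0^\infty(\R)$, then
$$\varphi(H)Y\psi(H)-\varphi(H_0)Y\psi(H_0)=A_\varphi Y\psi(H)+\varphi(H_0)YA_\psi$$
is trace class. Since $\psi(H)A_\varphi+A_\psi\varphi(H_0)=A_{\varphi\psi}$, cyclicity of the trace in each of the two terms gives
\begin{equation}\label{eq:3.2}
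\tr\Bigl(\varphi(H)Y\psi(H)-\varphi(H_0)Y\psi(H_0)\Bigr)=\tr\bigl(YA_{\varphi\psi}\bigr).
\end{equation}
Apply this with $Y=X$ to the pairs $(\varphi,\psi)=(\chi,\lambda f)$ and $(\lambda\chi,f)$, which have the same product. Subtracting, and using that $Xf(H)$ and $Xf(H_0)$ take values in $\mathcal D$, we get
$$\tr\Bigl(\chi(H)[X,H]f(H)-\chi(H_0)[X,H_0]f(H_0)\Bigr)=0.$$
Insert $[X,H]=[X,H_0]+[X,V]$ and use \eqref{eq:3.2} with $Y=[X,H_0]$ and $(\varphi,\psi)=(\chi,f)$. This shows that $\chi(H)[X,V]f(H)$ is trace class and gives \eqref{eq:3.1}.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Both operators in \eqref{eq:1.2} are trace class by Lemma 1, since $|\pv|\le Cw^2$. For $0<\tau\le1$ let $U_\tau u(x,y)=u(x+\tau,y)$, as in \cite{DP3}, and set
$$W_\tau(x,y)=\frac{V(x+\tau,y)-V(x,y)}{\tau}=\int_0^1(\pv)(x+t\tau,y)\,dt\quad\text{a.e.}$$
On $C_0^\infty(\R^2)$ we have $[U_\tau,H_0]=\epsilon\tau U_\tau$ and $[U_\tau,V]=\tau W_\tau U_\tau$. By closure, $U_\tau\mathcal D\subset\mathcal D$ and these relations hold on $\mathcal D$. Proposition 1 with $X=\tau^{-1}U_\tau$ becomes
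\begin{equation}\label{eq:3.3}
\epsilon\tr\bigl(U_\tau A_f\bigr)=-\tr\Bigl(\bigl(\chi(H)w^2\bigr)\,(w^{-2}W_\tau)\,U_\tau f(H)\Bigr).
\end{equation}
Here $A_f$ and $\chi(H)w^2=(w^2\chi(H))^*$ are trace class and do not depend on $\tau$.

Let $\tau\to0$. Then $U_\tau\to I$ strongly, and hence $W_\tau\to\pv$ in $L^2(\R^2)$. By \eqref{eq:2.1}, the functions $w^{-2}W_\tau$ are uniformly bounded. As multiplication operators they therefore converge strongly to $w^{-2}\pv$, since it is enough to check this on $C_0^\infty(\R^2)$. If $T$ is trace class, $\tr(TY)$ is continuous under bounded strong convergence of $Y$, by dominated convergence in the singular value expansion of $T$. So \eqref{eq:3.3} yields
$$\epsilon\tr A_f=-\tr\Bigl(\chi(H)(\pv)f(H)\Bigr)=-\tr\Bigl((\pv)f(H)\Bigr).$$
The last equality holds because $(\pv)f(H)$ is trace class and $f\chi=f$.
\end{proof}

\begin{rem}
In \cite[Remark 1]{DP3} the formula is extended to variable magnetic fields, under the hypothesis that the corresponding weighted resolvent estimates hold. For bounded fields our proof needs no such hypothesis. Replace $By$ by a smooth real function $\beta(y)$ with bounded derivative, and use the phase $e^{\ii\beta(b)(x-a)}$ in $g_p$ and $s_p$. Then $B(y-b)$ becomes $\beta(y)-\beta(b)={\mathcal O}(|y-b|)$, so the bound $|g_p|+|s_p|\le Cr^{-2}\Phi(\zeta)$ persists. The rest is unchanged, and Theorem 1 holds for $H_0=(D_x-\beta(y))^2+D_y^2+\epsilon x$.
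\end{rem}

\end{document}
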